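# The parabolic quotient of the Lubin–Tate tower is perfectoid: a proof by Lubin's product formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johansson and Ludwig proved that the quotient of the infinite-level Lubin–Tate space by the parabolic subgroup of type $(n-1,1)$ is a perfectoid space of Krull dimension $n-1$. We give a short local proof, for every $n\ge2$ and every finite extension of $\mathbb Q_p$. It rests on three elementary estimates for torsion points of one-dimensional formal modules. We also obtain a short proof of their vanishing theorem for Scholze's functor.

## 1. Introduction

Let $K/\mathbb Q_p$ be finite, with ring of integers $\mathfrak o$, uniformizer $\varpi$ and residue field $\mathbb F_q$. Let $C/K$ be complete and algebraically closed, and fix an embedding $\breve K\subset C$ of the completed maximal unramified extension. Let $n\ge 2$, $G=\mathrm{GL}_n(K)$ and $G_0=\mathrm{GL}_n(\mathfrak o)$.

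Let $\mathcal M_\infty$ be the infinite-level Lubin–Tate space over $C$, denoted $\mathcal M_{\mathbf 1}$ in [JL]. It parametrizes one-dimensional formal $\mathfrak o$-modules of height $n$, with a framing quasi-isogeny of the reduction and a basis $e_1,\dots,e_n$ of the Tate module. Let $P\subset \mathrm{GL}_n$ be the block upper triangular subgroup of type $(n-1,1)$, which is the stabilizer of $\langle e_1,\dots,e_{n-1}\rangle$. Put $P_0=P(\mathfrak o)$.

As in [JL], quotients are taken in Huber's category $\mathcal V$. The quotient is the orbit space, with the sheaf of invariant functions and the induced valuations.

**Theorem 1.** *The quotient $\mathcal M_\infty/P(K)$ is a perfectoid space over $C$ of Krull dimension $n-1$. It is the union of $n$ affinoid perfectoid open subsets, all of whose intersections are affinoid perfectoid.*

The first sentence is [JL, Theorem A]. The second implies that the quotient is quasicompact and quasiseparated, which is also shown in [JL].

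### Previous proofs

Ludwig [Lud] proved the theorem for $\mathrm{GL}_2(\mathbb Q_p)$ using modular curves. Hansen [JL, Appendix] gave a local proof for $n=2$. We know of two proofs in general.

* **Johansson and Ludwig [JL]** embed the tower in Harris–Taylor Shimura varieties. They develop $\mu$-ordinary Hasse invariants, construct canonical subgroups by Illusie's deformation theory, and build formal models of an anticanonical tower. They then construct a Hodge–Tate period map to move the Lubin–Tate tower into the anticanonical locus.
* **Yi [Yi]** recently gave a local proof, as part of a more general theorem on Grassmannians of Banach–Colmez spaces. It starts from the description of the quotient by vector bundles on the Fargues–Fontaine curve, due to Scholze–Weinstein and Hansen. The problem becomes that of dividing a punctured Banach–Colmez space by $K^\times$. Yi constructs invariant functions as limits of "orbit norms", and then constructs further elements to show that the successive invariant rings form finite étale torsors.

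### What is new

The contribution here is the proof. It uses no Shimura varieties, Hodge–Tate period map, Fargues–Fontaine curve or diamonds. Its inputs are the classical theory of the Lubin–Tate tower and the foundations of perfectoid spaces. Even the perfectoidness of $\mathcal M_\infty$ [Wei, SW13] is reproved along the way.

The key step is Lemma 4. Divide a formal module repeatedly by the torsion coming from $e_1,\dots,e_{n-1}$, and follow the image $y_m$ of the torsion point $e_n/\varpi$. By Lubin's product formula, $|y_m|$ decreases. It cannot fall below $|\varpi|$, so within a bounded number of steps some ratio $|y_{m+1}|/|y_m|$ is close to $1$. The same formula then forces the deformation parameter $u_1$ to have absolute value close to $1$. From there on, the tower is étale over an explicit tower of annuli times polydiscs whose transition maps lift Frobenius.

Several ideas are borrowed. Canonical subgroups are due to Lubin and Katz [Ka]. Their use to make a tower perfectoid is due to Scholze [S15], and also underlies [Lud, JL]. Newton polygons under isogenies are studied in much greater detail in [Fa]. The passage from $P_0$ to $P(K)$ follows [Lud], and the dimension count follows [JL]; we prove both below. No result of [Lud], [JL] or [Yi] is used.

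## 2. Standard facts

All our finite-level spaces are smooth rigid spaces over $C$. Equalities of maps and non-strict inequalities of functions can therefore be checked on $C$-points. An étale map of affinoids that is bijective on $C$-points is an isomorphism.

**(A) Coordinates** ([LT], [Dr, §4], [GH, §§5, 12, 13]). There is a formal $\mathfrak o$-module law $H_u$ over $\mathfrak o[[u_1,\dots,u_{n-1}]]$ with
$$
[\varpi]_u(T)\equiv u_1T^q \bmod (\varpi,T^{q+1}),\qquad [\varpi]_u(T)\equiv T^{q^n}\bmod(\varpi,u_1,\dots,u_{n-1}),\tag{1}
$$
which is the universal deformation of its reduction $\mathbb H/\mathbb F_q$. Explicitly, let $R$ be a complete noetherian local $\mathcal O_{\breve K}$-algebra with residue field $\overline{\mathbb F}_q$. Every lift of $\mathbb H$ to $R$ is isomorphic to $H_x$, by an isomorphism lifting the identity, for a unique $x\in\mathfrak m_R^{n-1}$.

Thus the degree-zero component $\mathbb B$ of the level-zero space $\mathcal M$ is the open unit polydisc with coordinates $u_i$. The endomorphism $\Pi(T)=T^q$ of $\mathbb H$ acts on the tower by changing the framing. It commutes with $G$ and permutes the components of $\mathcal M$ transitively.

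For $x\in\mathbb B(C)$, the law $H_x$ makes $\mathfrak m_C$ an $\mathfrak o$-module, whose addition we write as $\boxplus$. Discs about $0$ are submodules, so $|z\boxplus h|=|h|$ if $|z|<|h|$. Isomorphisms of laws preserve absolute values.

**(B) Isogenies** ([Lub], [Dr, §4]; see also [St, §2]). For a finite submodule $N\subset H_x$, Lubin's product $\prod_{h\in N}(T\boxplus h)$ is an isogeny with kernel $N$. It reduces to the endomorphism $T^{\#N}$ of $\mathbb H$, so its target again lifts $\mathbb H$. This gives a point $x/N\in\mathbb B(C)$ and an isogeny $f_N:H_x\to H_{x/N}$ with
$$
|f_N(z)|=\prod_{h\in N}|z\boxplus h|\ \le\ |z|.\tag{2}
$$
For $N\subset N'$ we have $(x/N)/f_N(N')=x/N'$. We also have $x/H_x[\varpi]=x$, since $[\varpi]$ reduces to $T^{q^n}$.

The construction works universally over Drinfeld's ring $R_m$ of level $\varpi^m$ structures, a complete noetherian local domain. Hence $(x,N)\mapsto x/N$ is analytic on the finite étale cover of $\mathbb B$ parametrizing submodules of a given isomorphism type. This map is itself finite étale: it is the second projection of a Hecke correspondence, followed by a power of $\Pi$.

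Let $\Gamma_m\subset G_0$ be the preimage of $P(\mathfrak o/\varpi^m)$, and let $X_m\to\mathbb B$ be the cover of level $\Gamma_m$. It parametrizes the submodules $N\cong(\mathfrak o/\varpi^m)^{n-1}$. We denote the finite étale map just described by
$$\psi_m:X_m\to\mathbb B,\qquad (x,N)\mapsto x/N.$$

**(C) The Gross–Hopkins map** ([GH, §23]; see also [Fa, §3], [SW20, Lectures 23–24]). There is a $\Pi$-equivariant étale map $\pi_{\rm GH}:\mathcal M\to\mathbb P^{n-1}$, where $\Pi$ acts linearly on the target. It has the following properties.

* The induced map $\mathcal M_\infty\to\mathbb P^{n-1}$ is $G$-invariant, and $G$ acts simply transitively on the lifts of each geometric point.
* The polydisc $D_{\rm GH}=\{|u_i|\le|\varpi|^{1-i/n}\}$ maps isomorphically onto a closed polydisc $V_0$ in an affine chart. The translates $V_j=\Pi^jV_0$, for $0\le j<n$, cover $\mathbb P^{n-1}$.

**(D) Perfectoid algebras.** Let $(Y_m)$ be a tower of reduced affinoids over $C$ with surjective transition maps. Let $A$ be the completion of $\bigcup_m\mathcal O(Y_m)$ for the supremum norm. Then $A^\circ$ is the completion of $\bigcup_m\mathcal O(Y_m)^\circ$.

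By definition, $A$ is perfectoid if Frobenius is surjective on $A^\circ/\tau$ for one, equivalently every, $\tau\in C$ with $|p|\le|\tau|<1$. In that case we call the tower *affinoid perfectoid* and put $Y_\infty=\operatorname{Spa}(A,A^\circ)$. Then $|Y_\infty|=\varprojlim|Y_m|$, and $Y_\infty$ represents $\varprojlim Y_m$ on perfectoid spaces [SW13, §2.4].

Rational subsets and finite étale covers of affinoid perfectoid spaces are affinoid perfectoid. On such spaces, the higher étale cohomology of $\mathcal O^+$ is almost zero [S12, Theorems 6.3 and 7.9, Proposition 7.13].

## 3. Three estimates

**Lemma 2.** *If $x\in\mathbb B(C)$ and $0\ne z\in H_x[\varpi]$, then $|u_i(x/\mathfrak oz)-u_i(x)^q|\le|z|$ for all $i$.*

*Proof.* Work over $R_1$, with $z$ the first vector of the universal level structure. Dividing $[\varpi](z)=0$ by $z$ gives $\varpi\in zR_1$. Modulo $z$, Lubin's product for $\mathfrak oz$ is $T^q$. Its target modulo $z$ is therefore obtained from $H_u$ by raising all coefficients to the $q$-th power. This law is $H_{u^q}$, because the coefficients come from $\mathbb F_q[[u]]$.

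Uniqueness in (A), applied to $R_1/z$, shows that the parameters of the quotient are congruent to $u_i^q$ modulo $z$. Now specialize along $R_1\to\mathcal O_C$. ∎

Fix a closed polydisc $D\subset\mathbb B$ centred at $0$. Choose $c\in|C^\times|$ with $c<1$, so close to $1$ that $|\varpi|\le c^{q^n}$ and all $|u_i|\le c^{q^n}$ on $D$. Call $z\in\mathfrak m_C$ *small* if $|z|\le c$. By the second congruence in (1), every point of $H_x[\varpi]$ is small when $x\in D(C)$.

**Lemma 3.** *If $x\in\mathbb B(C)$ and $|u_1(x)|>c$, the small points of $H_x[\varpi]$ form a submodule $Z_x$ of order $q$. The map $\phi(x)=x/Z_x$ is analytic on every affinoid open $W\subset\mathbb B$ on which $|u_1|>c$.*

*Proof.* Write $[\varpi]_x(T)=\sum_{j\ge1}a_jT^j$. By (1), we have $|a_q|=|u_1(x)|>c$, and $|a_j|\le|\varpi|\le c^q$ for $j<q$. Hence
$$|a_q|c^q>c^{q+1}\ge|a_j|c^j\qquad(j\ne q).$$
So $[\varpi]_x$ has exactly $q$ small zeros. They are simple, and they form a submodule.

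On the finite étale cover of $W$ parametrizing submodules $Z$ of order $q$, consider the function $b=\prod_{0\ne z\in Z}z$. We have $|b|=|z|^{q-1}$ for any generator $z$ of $Z$. The affinoid $\{|b|\le c^{q-1}\}$ is thus étale over $W$ and bijective on $C$-points, so it maps isomorphically to $W$. The map $\phi$ is the resulting section followed by $(x,Z)\mapsto x/Z$. ∎

Choose an integer $M\ge1$ with $\rho:=|\varpi|^{q/M}>c$. Choose $t_0,t_1,\ldots\in C$ with $|t_0|=\rho$ and $t_{j+1}^q=t_j$, so that $c<|t_0|<|t_1|<\dots<1$.

Suppose that $x=x'/\mathfrak oz$ for a small nonzero $z\in H_{x'}[\varpi]$. Lemma 2 gives, for all $i$ and $j$,
$$
|u_i(x)|\le|t_j|\iff|u_i(x')|\le|t_{j+1}|,\qquad |u_i(x)|\ge|t_j|\iff|u_i(x')|\ge|t_{j+1}|.\tag{3}
$$
For $m\ge M$ put
$$W_m=\{\,|u_1|\ge|t_{m-M}|,\quad |u_i|\le|t_m|\ \text{ for } 1\le i\le n-1\,\}\subset\mathbb B.$$
This is a closed annulus times a closed polydisc.

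Now take $x\in D(C)$ and a basis $e_1,\dots,e_n$ of the Tate module of $H_x$. Let $N_m\subset H_x$ be the submodule generated by $e_1/\varpi^m,\dots,e_{n-1}/\varpi^m$, and put
$$x_m=x/N_m=\psi_m(x,N_m),\qquad y_m=f_{N_m}(e_n/\varpi)\in H_{x_m}[\varpi].$$
Every $C$-point of $X_m$ above $D$ has the form $(x,N_m)$ for some such choice.

**Lemma 4.** *For all $m\ge0$, the point $y_m$ is small and nonzero, and $x_m=x_{m+1}/\mathfrak oy_{m+1}$. For all $m\ge M$ we have $x_m\in W_m$.*

*Proof.* Put $L_m=f_{N_m}(N_{m+1})$. The chosen basis shows that $y_m\neq0$ and
$$H_{x_m}[\varpi]=L_m\oplus\mathfrak oy_m.$$
We have $x_{m+1}=x_m/L_m$, and $y_{m+1}$ is the image of $y_m$. Hence $x_{m+1}/\mathfrak oy_{m+1}=x_m/H_{x_m}[\varpi]=x_m$. By (2),
$$\epsilon_m:=\frac{|y_{m+1}|}{|y_m|}=\prod_{0\ne h\in L_m}|y_m\boxplus h|\ \le\ 1.$$
As $y_0$ is small, every $y_m$ is small.

Every nonzero root of $[\varpi](T)=\varpi T+T^2(\cdots)$ has absolute value at least $|\varpi|$. Therefore
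$$\epsilon_0\epsilon_1\cdots\epsilon_{M-1}=|y_M|/|y_0|\ge|\varpi|.$$
So there is $k<M$ with $\epsilon_k\ge|\varpi|^{1/M}>c$.

Every factor $|y_k\boxplus h|$ of $\epsilon_k$ then exceeds $c$. Since $\mathfrak oy_k$ consists of small points, all $q$ points of the coset $h\boxplus\mathfrak oy_k$ have absolute value $|y_k\boxplus h|$. Thus $[\varpi]_{x_k}$ has exactly $q$ small zeros, and the absolute values of its other $q^n-q$ zeros have product $\epsilon_k^q$.

The Newton polygon of $[\varpi]_{x_k}$ therefore has a vertex at $q$. As the coefficient of $T^{q^n}$ is a unit, the coefficient of $T^q$ has absolute value $\epsilon_k^q\ge\rho>|\varpi|$. By (1),
$$|u_1(x_k)|=\epsilon_k^q\ge|t_0|.$$

Applying (3) repeatedly gives $|u_1(x_m)|\ge|t_{m-k}|\ge|t_{m-M}|$ for $m\ge M$. Applying it from the initial bound $|u_i(x_0)|\le|t_0|$ gives $|u_i(x_m)|\le|t_m|$. ∎

## 4. The tower of level $\Gamma_m$

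**Proposition 5.** *Let $U$ be a rational subset of $D$, and let $U_m\subset X_m$ be its preimage under the forgetful map. Then the tower $(U_m)$ is affinoid perfectoid.*

*Proof.* **Step 1: the tower $(W_m,\phi)$ is affinoid perfectoid.** By Lemma 3 and (3), $\phi$ defines maps $W_{m+1}\to W_m$.

These maps are surjective. Given $x\in W_m(C)$, choose a complement $L$ to $Z_x$ in $H_x[\varpi]$ and put $x'=x/L$. The submodule $f_L(Z_x)$ has order $q$, consists of small points by (2), and satisfies $x'/f_L(Z_x)=x$. So $x'\in W_{m+1}$ by (3), and $\phi(x')=x$.

Laurent expansion shows that $\mathcal O(W_m)^\circ$ is topologically generated over $\mathcal O_C$ by
$$s_{0,m}=t_{m-M}/u_1,\qquad s_{i,m}=u_i/t_m\quad(1\le i\le n-1).$$
On $W_{m+1}$ we have
$$
\phi^*s_{0,m}-s_{0,m+1}^q=\frac{t_{m-M}\,(u_1^q-\phi^*u_1)}{u_1^q\cdot\phi^*u_1},\qquad
\phi^*s_{i,m}-s_{i,m+1}^q=\frac{\phi^*u_i-u_i^q}{t_m}.
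$$
Here $|u_1^q|$ and $|\phi^*u_1|$ are at least $|t_{m-M}|$. By Lemma 2, both differences have norm at most $c/\rho<1$.

Choose $\tau\in C$ with $\max(c/\rho,|p|)\le|\tau|<1$. In $\varinjlim_m\mathcal O(W_m)^\circ/\tau$, every generator and every constant is a $q$-th power. So Frobenius is surjective, and the completion $B$ of $\bigcup_m\mathcal O(W_m)$ is perfectoid.

**Step 2: transfer to $(U_m)$.** Let $A$ be the completion of $\bigcup_m\mathcal O(U_m)$. By Lemma 4, for $m\ge M$ the map $\psi_m$ sends the whole preimage $D_m$ of $D$ into $W_m$. Moreover $Z_{x_{m+1}}=\mathfrak oy_{m+1}$, so $\phi(x_{m+1})=x_m$. Hence the maps $\psi_m:U_m\to W_m$ form a map of towers, which induces $B\to A$.

The affinoid $\psi_m^{-1}(W_m)$ is finite étale over $W_m$. Inside it, $D_m$ is cut out by the inequalities defining $D$. So $D_m$, and hence $U_m$, is a rational subset of it. It follows that
$$E_m=\mathcal O(U_m)\,\widehat\otimes_{\mathcal O(W_m)}\,B$$
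is a rational localization of a finite étale $B$-algebra. By (D) it is perfectoid.

The map $\mathcal O(U_m)\to A$ factors through a continuous map $E_m\to A$. Every element of $A^\circ/p$ comes from $\mathcal O(U_m)^\circ$ for some $m\ge M$. It therefore comes from $E_m^\circ/p$, where it is a $p$-th power. So $A$ is perfectoid. ∎

## 5. Proof of Theorem 1

**Step 1: the quotient by $P_0$.** Let $U$ be as in Proposition 5, and let $\widetilde U\subset\mathcal M_\infty$ be its preimage. We claim that $\widetilde U/P_0=U_\infty$ in $\mathcal V$.

Let $U(m)\to U$ be the cover of full level $\varpi^m$. Then $T_m=U(m)\times_{U_m}U_\infty$ is a finite étale Galois cover of $U_\infty$ with group $P(\mathfrak o/\varpi^m)$. So each $T_m$ is affinoid perfectoid, and so is $\varprojlim T_m$. This limit represents $\varprojlim U(m)$ on perfectoid spaces, so it is $\widetilde U$.

Each map $|T_m|\to|U_\infty|$ is open and surjective, and its fibres are the $P_0$-orbits. The transition maps are surjective and $P_0$ is compact, so the same holds for $|\widetilde U|=\varprojlim|T_m|$. Thus $|\widetilde U|/P_0=|U_\infty|$.

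Let $\Omega\subset U_\infty$ be rational, with preimages $\Omega_m\subset T_m$ and $\widetilde\Omega\subset\widetilde U$. By the almost acyclicity in (D), the maps
$$\mathcal O^+(\Omega)/p^k\longrightarrow\big(\mathcal O^+(\Omega_m)/p^k\big)^{P_0}$$
are almost isomorphisms. Take the union over $m$, then the inverse limit over $k$, and invert $p$. This gives $\mathcal O(\Omega)=\mathcal O(\widetilde\Omega)^{P_0}$ as Banach algebras. The valuations agree because $\widetilde U\to U_\infty$ is a map of adic spaces. This proves the claim.

**Step 2: the quotient by $P(K)$.** Let $V$ be an intersection of one or more of the sets $V_j$ in (C), and let $\widetilde V\subset\mathcal M_\infty$ be its preimage. Each $V_j$ is defined by inequalities $|\ell_i|\le|\ell_0|$ for some basis $\ell_0,\dots,\ell_{n-1}$ of linear forms. So $V$ is a rational subset of one of the $V_j$. Translating by a power of $\Pi$, we may assume that $\pi_{\rm GH}$ identifies $V$ with a rational subset $U$ of $D=D_{\rm GH}$.

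By transitivity in (C), the translates $\widetilde Ug$ for $g\in G$ cover $\widetilde V$. Suppose that a geometric point $\xi$ and its translate $\xi g$ both lie in $\widetilde U$. They have the same image in $V$, hence in $U$, so they differ by an element of $G_0$. By freeness in (C), $g\in G_0$. The Iwasawa decomposition $G=G_0P(K)$ now gives
$$
\widetilde V=\bigsqcup_{g\in G_0\backslash G}\widetilde Ug=\bigsqcup_{g\in P_0\backslash P(K)}\widetilde Ug.\tag{4}
$$
Restriction to $\widetilde U$ therefore identifies $P(K)$-stable open sets and their invariant functions with $P_0$-stable open sets and their invariant functions. Hence
$$\widetilde V/P(K)=\widetilde U/P_0=U_\infty,$$
which is affinoid perfectoid. The $n$ open sets $\widetilde V_j/P(K)$ form the required cover.

**Step 3: dimension.** Krull dimension can be computed on an open cover, so it suffices to treat $U_\infty$ for $U=D_{\rm GH}$. Each $|U_m|$ has Krull dimension $n-1$ [Hu, §1.8]. A finite chain of specializations in $|U_\infty|=\varprojlim|U_m|$ maps injectively to some $|U_m|$, so $\dim U_\infty\le n-1$.

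Conversely, $U_\infty\to U$ is surjective, and it lifts generalizations, like every map of analytic adic spaces [Hu, §1.1]. So chains in $U$ lift to $U_\infty$, and $\dim U_\infty\ge n-1$. ∎

**Remarks.** Step 1 constructs $\widetilde U$ without assuming that $\mathcal M_\infty$ is perfectoid. Letting $U=D$ grow and translating by $\Pi$ reproves that fact.

Step 1 and (4) also exhibit $\mathcal M_\infty$ as a pro-étale $P(K)$-torsor over the quotient. So the quotient represents the sheaf quotient considered by Hansen and Yi.

## 6. The vanishing theorem

For an admissible smooth $\mathbb F_p$-representation $\pi$ of $G$, Scholze defines a sheaf on $\mathbb P^{n-1}_{\text{ét}}$ by
$$\mathcal F_\pi(V')=\operatorname{Map}_{\mathrm{cont},G}\big(|V'\times_{\mathbb P^{n-1}}\mathcal M_\infty|,\pi\big).$$
Our cover by $n$ affinoids reduces [JL, Theorem B] to a Čech argument.

**Corollary 6.** *Let $P^*\subset P$ be a parabolic subgroup of $\mathrm{GL}_n$, and let $\pi$ be induced from an admissible smooth $\mathbb F_p$-representation of $P^*(K)$. Then $H^i_{\text{ét}}(\mathbb P^{n-1},\mathcal F_\pi)=0$ for $i>n-1$.*

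*Proof.* The representation $\pi$ is admissible. By transitivity of induction, $\pi=\operatorname{Ind}_{P(K)}^G\sigma$ with $\sigma$ smooth. By [S18, Theorem 3.2], the map
$$H^i(\mathbb P^{n-1},\mathcal F_\pi)\otimes\mathcal O_C/p\longrightarrow H^i(\mathbb P^{n-1},\mathcal F_\pi\otimes\mathcal O^+/p)$$
is an almost isomorphism. The alternating Čech complex of $V_0,\dots,V_{n-1}$ lies in degrees at most $n-1$. It therefore suffices to show that $H^i(V,\mathcal F_\pi\otimes\mathcal O^+/p)$ is almost zero for $i>0$ and each intersection $V\cong U$ as in §5.

By (4), $\mathcal F_\pi|_U$ is the sheaf attached to the $G_0$-cover $\widetilde U\to U$ and the representation $\pi|_{G_0}=\operatorname{Ind}_{P_0}^{G_0}\sigma$. Cohomology on $U$ commutes with filtered colimits. We may thus replace $\sigma$ by a finite-dimensional representation of some $P(\mathfrak o/\varpi^{m_0})$. Write $\mathcal F$ for the resulting sheaf on $U$.

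This $\sigma$ defines an $\mathbb F_p$-local system $\mathbb L$ on $U_{m_0}$. Since $\operatorname{Ind}_{P_0}^{G_0}\sigma=\bigcup_{m\ge m_0}\operatorname{Ind}_{\Gamma_m}^{G_0}\sigma$, the sheaf $\mathcal F$ is the colimit of the pushforwards of $\mathbb L$ along the finite étale maps $U_m\to U$. Hence
$$
H^i(U,\mathcal F\otimes\mathcal O^+/p)=\varinjlim_mH^i(U_m,\mathbb L\otimes\mathcal O^+/p)=H^i(U_\infty,\mathbb L\otimes\mathcal O^+/p),
$$
where the last group is computed in the pro-étale site [S13, Lemma 3.16]. For any $\mathbb F_p$-local system on an affinoid perfectoid tower, this group is almost zero when $i>0$ [S13, Lemma 4.12]. Proposition 5 completes the proof. ∎
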